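# A SHORT PROOF OF THE WORDLENGTH IDENTITIES FOR COMPLEMENTARY EVEN $2^{n-m}$ DESIGNS

Claude

*Autonomous unpublished manuscript*

Chen and Cheng (2009) expressed the wordlength pattern of an even $2^{n-m}$ design of run size $N$ through that of its complement in the maximal even design, by means of a theory of blocked designs. This paper gives a direct proof. Once the contribution of the two constant runs is removed, the wordlength polynomials of the two designs differ by the factor $(1-z^2)^{n-N/4}$, as can be seen one run at a time. The Chen–Cheng formula follows by reading off coefficients. Two of its constants are incorrect as printed; we correct them and prove the formula for all word lengths. The consequences for (weak) minimum aberration are unaffected.

*AMS subject classification.* 62K15.

*Key words and phrases.* Complementary design, even design, generating function, minimum aberration, wordlength pattern.

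**1. Introduction.** Regular two-level fractional factorial designs are usually compared by counting their short defining words. For a $2^{n-m}$ design $D$ with $N=2^{n-m}$ runs, write $A_i(D)$ for the number of defining words with $i$ letters. These numbers form the wordlength pattern, and the first positive $i$ with $A_i(D)\neq0$ is the resolution. A design has minimum aberration (MA) if its pattern is lexicographically smallest [Fries and Hunter (1980)]. Weak minimum aberration asks only for the highest resolution and the fewest shortest words. A design without words of odd length is even. The even designs of resolution at least IV are obtained by deleting factors from a single design with $N/2$ factors, the maximal even design. The deleted factors form the complementary design $\widetilde D$.

Complementary designs reduce the study of a large design to that of a small one. For complements in the saturated design of resolution III, the method is due to Chen and Hedayat (1996) and Tang and Wu (1996), and Suen, Chen and Wu (1997) obtained explicit coefficients from the MacWilliams identities. Complements in the maximal even design matter because, for $5N/16<n<N/2$, every regular design of resolution at least IV is a projection of that design [Bruen, Haddad and Wehlau (1998); see also Chen and Cheng (2006)].

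Butler (2003) used design moments to show that an even design and its complement are ordered alike by aberration. Xu and Cheng (2008, Theorem 1 and Example 2) recovered this from the Pless power moment identities. Their argument gives a triangular system of equations between the two patterns, with coefficients involving Stirling numbers, and leaves it unsolved for general word length. Words of length four can also be treated by double counting [Byrapuram et al. (2023)]. The explicit formula for every $A_{2u}(D)$ is the main result, Theorem 1, of Chen and Cheng (2009). They regard $D$ and $\widetilde D$ as blocked designs and specialize a general identity of Chen and Cheng (1999) for split wordlength patterns.

The purpose of this article is to obtain the explicit formula without blocking, moments or any quoted identity. The two ingredients are known. The first is to write the wordlength polynomial as an average of products over the runs. This is the MacWilliams identity [MacWilliams and Sloane (1977), Chapter 5; see also Tang and Xu (2021)], and the idea of applying it to both members of a complementary pair belongs to Suen, Chen and Wu (1997). The second is that all but two runs of the maximal even design are balanced, which also underlies the two moment arguments. Our contribution is to discard those two runs from both designs at the outset. The relationship then becomes a single multiplication, and no system remains to be solved.

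Section 2 states this identity and the Chen–Cheng formula. It also shows, by a 16-run example, that the latter is false as printed and needs two corrected constants. Section 3 deduces the consequences for aberration. The two theorems are proved in the Appendix.

**2. Some notation and results.** Let $N=2^k$ with $k\ge2$, let $M=N/2$ and let $V=\mathrm{GF}(2)^k$. The factors of the maximal even design are the $M$ points outside a hyperplane,

$$E=\{\mathbf a\in V:\mathbf e\cdot\mathbf a=1\},$$

where $\mathbf e\ne\mathbf 0$ is fixed. The runs are indexed by $\mathbf v\in V$, and factor $\mathbf a$ has level $(-1)^{\mathbf v\cdot\mathbf a}$ in run $\mathbf v$. A *pair of complementary even designs* $D$, $\widetilde D$ is given by a partition of $E$ into sets $T$, $\widetilde T$ of sizes $n$ and $\tilde n=M-n$. When $T$ spans $V$, $D$ is a $2^{n-m}$ design with $n-m=k$, but neither set is required to span.

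The number $A_i(D)$ counts the $i$-subsets of $T$ with sum $\mathbf 0$. Thus $A_0(D)=1$ and $A_2(D)=0$. Also $A_i(D)=0$ for odd $i$, since a sum of an odd number of points of $E$ lies in $E$. Define

$$A^*_{2u}(D)=A_{2u}(D)-\frac1M\binom n{2u},\qquad R_D(z)=\sum_{u\ge0}A^*_{2u}(D)z^{2u},$$

and likewise for $\widetilde D$, with $\tilde n$ in place of $n$. Throughout, $\binom xi=x(x-1)\cdots(x-i+1)/i!$ for every integer $x$, and negative powers of $1\pm z$ are formal power series.

THEOREM 1. *For every pair of complementary even designs,*

$$R_D(z)=(1-z^2)^{n-N/4}R_{\widetilde D}(z).\tag{1}$$

*Equivalently, for all $u\ge0$,*

$$A_{2u}(D)=\frac1M\binom n{2u}+\sum_{l=0}^u(-1)^{u-l}\binom{n-N/4}{u-l}\left(A_{2l}(\widetilde D)-\frac1M\binom{\tilde n}{2l}\right).\tag{2}$$

Formula (2) is the complete explicit relationship between the two patterns. We next put it in the form given by Chen and Cheng (2009). The Krawtchouk polynomial $P_i(j;n)$ is the coefficient of $z^i$ in $(1-z)^j(1+z)^{n-j}$. With $[x]$ the integer part of $x$, set

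$$C_i=\frac{P_i(0;n)-P_i(M;n)}N,\qquad C_{i,j}=(-1)^{i-[(i-j)/2]}\binom{n-M}{[(i-j)/2]},$$

$$\gamma(s)=\frac1M\left(\binom{M-1}s+(M-1)P_s(M/2;M-1)\right),$$

as they do, and set

$$\alpha(s)=\frac1M\left(\binom{M-1}s-P_s(M/2;M-1)\right),\qquad \gamma_{2u}=\sum_{s=3}^{2u}C_{2u,s}\gamma(s).\tag{3}$$

THEOREM 2 [Theorem 1 of Chen and Cheng (2009), corrected]. *For every pair of complementary even designs and $u=2,\ldots,[n/2]$,*

$$\begin{aligned}
A_{2u}(D)={}&C_{2u}+C_{2u,0}+\gamma_{2u}+A_{2u}(\widetilde D)\\
&+\sum_{l=1}^{u-1}\left(\sum_{t=1}^{2u-1-2l}C_{2u,t+2l}\,\alpha(t)+\alpha(2u-2l)\right)\left(\binom{\tilde n}{2l}-A_{2l}(\widetilde D)\right)\\
&+\sum_{l=2}^{u-1}\left(\sum_{t=1}^{2u-1-2l}C_{2u,t+2l}\,\gamma(t)+\gamma(2u-2l)+C_{2u,2l}\right)A_{2l}(\widetilde D).
\end{aligned}\tag{4}$$

Equation (4) is their formula term for term; only the two definitions in (3) differ. Their $\gamma_{2u}$ lacks the weights $C_{2u,s}$. They also take $\alpha(1)=1$ and, for $s\ge2$, use

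$$\frac1M\left(\binom{M-2}s+\Big(\frac M2-1\Big)P_s(M/2;M-2)-\frac M2P_s(M/2-1;M-2)\right)\tag{5}$$

in place of $\alpha(s)$. The two versions coincide for $u=2$, because $C_{4,3}=C_{4,4}=1$ and both have $\alpha(1)=1$ and $\alpha(2)=M/2-1$. Already for $u=3$, both corrections are needed.

EXAMPLE 1. Let $D$ be the $2^{6-2}$ design $I=1235=1246=3456$, so that $M=8$, $\tilde n=2$ and $A_6(D)=0$. Here

$$C_6=(1-769)/16=-48,\qquad (C_{6,0},\ldots,C_{6,6})=(4,3,3,2,2,1,1),$$

and $(\gamma(3),\ldots,\gamma(6))=(7,7,0,0)$. In both versions $(\alpha(1),\alpha(2),\alpha(3))=(1,3,4)$, so (4) reads

$$A_6(D)=-48+4+\gamma_6+\big(2+6+4+\alpha(4)\big).$$

The printed definitions give $\gamma_6=14$ and, by (5), $\alpha(4)=(15-3-12)/8=0$. They therefore give $A_6(D)=-18$. The definitions (3) give $\gamma_6=28$ and $\alpha(4)=4$, and hence the true value $0$.

**3. Even designs with (weak) minimum aberration.** The two consequences on which Chen and Cheng (2009) base their constructions follow directly from Theorem 1. The first is due to Butler (2003).

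COROLLARY 1. *Let $5N/16<n<N/2$. The MA $2^{n-m}$ designs are, up to isomorphism, exactly the even designs whose complements have minimum aberration among the $\tilde n$-factor projections of the maximal even design.*

PROOF. A hyperplane of $V$ contains at most $N/4$ points of $E$, so every $n$-subset of $E$ spans $V$ and gives a $2^{n-m}$ design of resolution at least IV. By the projection result quoted in Section 1, only these designs need be compared. For two of them, (1) gives

$$\sum_i\big(A_i(D_1)-A_i(D_2)\big)z^i=(1-z^2)^{n-N/4}\sum_i\big(A_i(\widetilde D_1)-A_i(\widetilde D_2)\big)z^i.$$

The multiplier has constant term 1, so the two sums either both vanish or have the same lowest-order term. □

COROLLARY 2. *For $k\ge3$ and every pair of complementary even designs,*

$$A_4(D)=A_4(\widetilde D)+\left(\binom n4-\binom{\tilde n}4\right)\Big/(M-3).$$

PROOF. By (2), $A_4(D)-A_4(\widetilde D)$ depends only on $n$ and $N$, so it equals its average over all $n$-subsets $T$ of $E$. The sum of three distinct points of $E$ is a fourth point of $E$. Hence the proportion of 4-subsets of $E$ with sum $\mathbf 0$ is $1/(M-3)$, and the averages of $A_4(D)$ and $A_4(\widetilde D)$ are $\binom n4/(M-3)$ and $\binom{\tilde n}4/(M-3)$. □

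EXAMPLE 2. The MA $2^{24-18}$ design in Section 5 of Chen and Cheng (2009) has the complement $I=1237=345678=124568$. By (1),

$$32R_D(z)=(1-z^2)^8(31-28z^2-38z^4+36z^6-z^8).$$

The coefficients of $z^4$ and $z^6$ are $1054$ and $-2180$. Thus $A_4(D)=(10626+1054)/32=365$, as in their Table 1, and $A_6(D)=(134596-2180)/32=4138$.

## APPENDIX: PROOFS

PROOF OF THEOREM 1. The average of $(-1)^{\mathbf v\cdot\mathbf b}$ over $\mathbf v\in V$ is 1 if $\mathbf b=\mathbf 0$ and 0 otherwise. Expanding the product therefore gives

$$\frac1N\sum_{\mathbf v\in V}\ \prod_{\mathbf a\in T}\big(1+(-1)^{\mathbf v\cdot\mathbf a}z\big)=\sum_iA_i(D)z^i.$$

The runs $\mathbf v=\mathbf 0$ and $\mathbf v=\mathbf e$ contribute $\big((1+z)^n+(1-z)^n\big)/N=M^{-1}\sum_u\binom n{2u}z^{2u}$. Hence

$$R_D(z)=\frac1N\sum_{\mathbf v\ne\mathbf 0,\mathbf e}\ \prod_{\mathbf a\in T}\big(1+(-1)^{\mathbf v\cdot\mathbf a}z\big),\tag{6}$$

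and the same holds for $\widetilde D$ and $\widetilde T$.

If $\mathbf v\ne\mathbf 0,\mathbf e$, then $\mathbf v$ and $\mathbf e$ are linearly independent, so run $\mathbf v$ has exactly $N/4$ plus signs and $N/4$ minus signs on $E$. Suppose that $p$ of the plus signs and $q$ of the minus signs fall in $\widetilde T$. Since $N/4-p-q=n-N/4$, the product in (6) is

$$(1+z)^{N/4-p}(1-z)^{N/4-q}=(1-z^2)^{n-N/4}\,(1-z)^p(1+z)^q.$$

Here $(1-z)^p(1+z)^q$ is the corresponding product for $\widetilde D$, evaluated at $-z$. Summing over $\mathbf v\neq\mathbf 0,\mathbf e$ gives $R_D(z)=(1-z^2)^{n-N/4}R_{\widetilde D}(-z)$. This is (1), since $R_{\widetilde D}$ is an even polynomial, and (2) is its coefficient of $z^{2u}$. □

PROOF OF THEOREM 2. It remains only to match the notation. The definitions give $C_{2u,2u}=\gamma(0)=1$ and $\alpha(0)=\gamma(1)=\gamma(2)=0$. Since $A_0(\widetilde D)=1$ and $A_2(\widetilde D)=0$, the right side of (4) is $C_{2u}+S$, where

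$$S=\sum_{l=0}^u\ \sum_{t=0}^{2u-2l}C_{2u,t+2l}\left\{\alpha(t)\left(\binom{\tilde n}{2l}-A_{2l}(\widetilde D)\right)+\gamma(t)A_{2l}(\widetilde D)\right\}.$$

Indeed, $l=0$ supplies $C_{2u,0}+\gamma_{2u}$, $l=u$ supplies $A_{2u}(\widetilde D)$, and the other $l$ supply the two sums in (4). By the definitions of $\alpha$ and $\gamma$, the expression in braces equals

$$\frac1M\binom{M-1}t\binom{\tilde n}{2l}+P_t(M/2;M-1)\,A^*_{2l}(\widetilde D).$$

Moreover, $C_{2u,j}$ is the coefficient of $z^{2u-j}$ in $(1+z)(1-z^2)^{-\tilde n}$. So $S$ is the coefficient of $z^{2u}$ in

$$\frac{1+z}{(1-z^2)^{\tilde n}}\left\{(1+z)^{M-1}\,\frac{(1+z)^{\tilde n}+(1-z)^{\tilde n}}N+(1-z)^{M/2}(1+z)^{M/2-1}R_{\widetilde D}(z)\right\}.$$

Since $M/2-\tilde n=n-N/4$, Theorem 1 reduces this to

$$\frac{(1+z)^M(1-z)^{n-M}+(1+z)^n}N+R_D(z).$$

Replacing $z$ by $-z$ shows that the coefficient of $z^{2u}$ in $(1+z)^M(1-z)^{n-M}$ is $P_{2u}(M;n)$. As $\binom n{2u}=P_{2u}(0;n)$, we obtain

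$$S=\frac{P_{2u}(M;n)+P_{2u}(0;n)}N+A_{2u}(D)-\frac2NP_{2u}(0;n)=A_{2u}(D)-C_{2u},$$

which is (4). □
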